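\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title[Global regularity for a singular Monge--Amp\`ere equation]
{A short proof of global $C^{1,\beta}$ and $W^{2,p}$ regularity
for a singular Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le and Savin proved that, on a uniformly convex $C^3$ domain $\Om$, the
convex solution of
\[
\det D^2u=|u|^{-\alpha}\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om,
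\qquad 0<\alpha<1,
\]
lies in $C^{1,\beta}(\bOm)$ for some $\beta>0$ and in $W^{2,p}(\Om)$ for
every $p<1/\alpha$. We give a short proof based on convexity and the
maximum principle. It yields the pointwise bound
$\|D^2u\|\le C\dist^{-\alpha}(\cdot,\p\Om)$ and the optimal exponent
$\beta=1-\alpha$, and it needs only a $C^{1,1}$ boundary.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{Sect1}

This note concerns the regularity up to the boundary of the convex solution
to
\begin{equation}\label{MA}
\det D^2u=|u|^{-\alpha}\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om,
\end{equation}
where $\alpha\in(0,1)$ and $\Om\subset\R^n$ is bounded and uniformly convex.
We begin with some background.

\smallskip
For a smooth positive right-hand side, second derivative bounds up to the
boundary go back to Ivochkina \cite{I}, Krylov \cite{K}, and
Caffarelli--Nirenberg--Spruck \cite{CNS}. Boundary Schauder estimates are due
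to Trudinger--Wang \cite{TW} and Savin \cite{S1}. Savin's method rests on a
localization theorem, which describes the sections of the solution at
boundary points. It also gives global $W^{2,p}$ estimates \cite{S2}.

\smallskip
When the right-hand side vanishes like a power of the distance to the
boundary, Savin \cite{S3} proved a localization theorem, and Le and Savin
\cite{LS1} used it to obtain global Schauder estimates. For degenerate
equations on arbitrary convex domains, see the recent work of Le \cite{L}.

\smallskip
For the singular problem \eqref{MA}, Mohammed \cite{M} constructed a
Lipschitz solution. Savin and Zhang \cite{SZ} proved a localization theorem
for right-hand sides comparable to $\dist^{-\alpha}(\cdot,\p\Om)$. Building on
it, Le and Savin \cite[Theorem 1.1]{LS} showed that, if $\p\Om\in C^3$, then
$u\in C^{1,\beta}(\bOm)$ for some $\beta>0$ and $u\in W^{2,p}(\Om)$ for all
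$p<1/\alpha$. Our purpose is to give a simpler proof of their theorem.

\smallskip
We assume only that there are radii $0<r\le R$ such that
\begin{equation}\label{balls}
B_r(z-r\nu_z)\subset\Om\subset B_R(z-R\nu_z)\quad\text{for all }z\in\p\Om,
\end{equation}
where $\nu_z$ is the outer unit normal at $z$. Every bounded, uniformly convex
domain with $C^{1,1}$ boundary has this property. Hence the following
statement contains \cite[Theorem 1.1]{LS}.

\begin{thm}[Global regularity]\label{main}
Let $n\ge2$ and $\alpha\in(0,1)$, and let $\Om\subset\R^n$ be a convex domain
satisfying \eqref{balls}. Let $u\in C(\bOm)$ be the convex Aleksandrov
solution to \eqref{MA}. Then
\begin{equation}\label{hess}
\|D^2u(x)\|\le C\dist(x,\p\Om)^{-\alpha}\quad\text{for all }x\in\Om,
\end{equation}
where $C=C(n,\alpha,r,R)$. Consequently,
\begin{enumerate}
\item[(i)] $u\in C^{1,1-\alpha}(\bOm)$;
\item[(ii)] $u\in W^{2,p}(\Om)$ for all $p<1/\alpha$.
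\end{enumerate}
\end{thm}

Both exponents are optimal on every such domain; see Remark \ref{sharp}.

\smallskip
The only fact that we quote is the interior smoothness of $u$, which is also
the starting point of \cite{LS}. Recall from Caffarelli \cite{C1,C2} that a
convex Aleksandrov solution of $\det D^2v=f$ in a bounded convex domain is
locally $C^{2,\gamma}$, provided that $v$ is constant on the boundary and
$f\in C^\gamma$ lies between two positive constants. Since $u<0$ in $\Om$,
this applies on each set $\{u<-\e\}$. The Schauder estimates then give
$u\in C^\infty(\Om)$.

\smallskip
Let us compare the two proofs. The one in \cite{LS} starts from the
localization theorem of \cite{SZ}, which is proved by compactness and a
reduction of the dimension. It then determines the shape of the maximal
interior sections, applies Caffarelli's interior $C^{1,\beta}$ and $W^{2,p}$
estimates in them, and sums with a Vitali covering lemma. None of these steps
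is needed here. We work at all boundary points at once. Let $\omega(t)$ be the
largest gap, at depth $t$ along a normal, between $u$ and its tangent plane
at the foot of that normal. Two consequences of convexity and one barrier give
\[
\omega(\theta t)\le C\theta^2\omega(2t)+C_\theta\, t^{2-\alpha}
\quad\text{for small }\theta\text{ and }t.
\]
Since $2>2-\alpha$, iteration yields $\omega(t)\le Ct^{2-\alpha}$, and the
localization follows. Pogorelov's computation then gives \eqref{hess}, from
which (i) and (ii) follow by integration.

\smallskip
Several ingredients are borrowed. The statement of Proposition \ref{loc} is,
for $C^2$ domains, a case of \cite[Theorem 1.1]{SZ}. Barriers like those in
Lemmas \ref{lip} and \ref{barrier}, and the cone argument in Lemma \ref{cone},
appear in \cite[Section 3]{SZ}, following \cite{S1}. Lemma \ref{pog} is
Pogorelov's estimate \cite{P}, \cite[Section 17.6]{GT}, and the iteration is
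of Campanato's type. In the degenerate case, Le \cite{L} also uses estimates
for the minimum of $u$ on slices, a Campanato iteration (for the Hessian
mass), and Pogorelov's estimate. What we believe to be new is the recursion
for $\omega$, which replaces the compactness argument of \cite{SZ}.

\smallskip
The paper \cite{LS} also contains estimates for rough right-hand sides and
nonzero boundary data, which we do not treat. Optimal regularity results for
a class of degenerate and singular equations are announced by Cui, Jian, Li,
and Liu \cite{CJLL}. We have not had access to their full text, and we claim
no priority for the exponent in (i).

\smallskip
Section \ref{Sect2} contains the localization, and Section \ref{Sect3} the
proof of \eqref{hess}. Parts (i) and (ii) are deduced in Section \ref{Sect4}.

\section{Boundary localization}\label{Sect2}

Write $d(x)=\dist(x,\p\Om)$ and $x=(x',x_n)$. Positive constants that depend
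only on $n,\alpha,r,R$ are called \emph{universal}. They are denoted by $c,C$
and may change from line to line. A subscript $\theta$ indicates an additional
dependence on the parameter $\theta$.

By \emph{coordinates at} $z\in\p\Om$ we mean Euclidean coordinates in which
$z=0$ and $\nu_z=-e_n$. In such coordinates, \eqref{balls} gives
\begin{equation}\label{geom}
|x|^2\le 2Rx_n\ \text{ and }\ d(x)\le x_n\ \text{ in }\bOm,\qquad
rx_n\le|x'|^2\ \text{ on }\p\Om\cap\{x_n\le r\}.
\end{equation}
The model for $u$ near $z$ is
\[
\phi(x):=|x'|^2+x_n^{2-\alpha},\qquad\text{for which}\quad
\det D^2\phi=c_0x_n^{-\alpha},\quad c_0:=2^{n-1}(2-\alpha)(1-\alpha).
\]

\begin{lem}[Lipschitz bound]\label{lip}
We have $cd^2\le|u|\le Cd$ in $\Om$. Moreover, $|u|\le Cx_n$ in coordinates
at any boundary point.
\end{lem}

\begin{proof}
By \eqref{geom}, $\phi\le Mx_n$ in $\bOm$ with $M$ universal. Thus
$\psi:=K(\phi-(M+1)x_n)\le-Kx_n$. A negative minimum of $u-\psi$ would be
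interior. There $|u|\ge Kx_n$ and $D^2u\ge D^2\psi$, so
$(Kx_n)^{-\alpha}\ge K^nc_0x_n^{-\alpha}$. This is false for a large universal
$K$. Hence $u\ge\psi\ge-Cx_n$. Using the boundary point nearest to a given
point, we get $|u|\le Cd$.

Next, let $y\in\Om$ and $\psi:=c(|x-y|^2-d(y)^2)$. At a positive maximum of
$u-\psi$ in $B_{d(y)}(y)$ we would have $|u|\le cR^2$ and $D^2u\le2cI$, so
$(cR^2)^{-\alpha}\le(2c)^n$. This is false for small $c$. Hence
$u(y)\le-cd(y)^2$.
\end{proof}

We now subtract the tangent plane at $z$. In coordinates at $z$, put
\[
a=a_z:=\sup_\Om\frac{|u|}{x_n},\qquad w=w_z:=u+ax_n .
\]
Lemma \ref{lip} gives $a\le C$ and $a\ge|u(re_n)|/r\ge c$. The function $w$ is
convex, and
\begin{equation}\label{w}
0\le w\le ax_n\ \text{ in }\bOm,\qquad w=ax_n\ \text{ on }\p\Om,\qquad
\inf_\Om\frac{w}{x_n}=0.
\end{equation}
The goal of this section is the following estimate.

\begin{prop}[Boundary localization]\label{loc}
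In coordinates at any boundary point,
\[
c\phi\le w\le C\phi\quad\text{in }\bOm.
\]
\end{prop}

The key quantity is
\[
\omega(t):=\sup_{z\in\p\Om}w_z(z-t\nu_z),\qquad 0<t\le r.
\]
By \eqref{w}, $0\le\omega(t)\le Ct$. In the next three lemmas we use
coordinates at an arbitrary boundary point.

\subsection{Two consequences of convexity}

\begin{lem}\label{convex}
Let $x,y\in\bOm$.
\begin{enumerate}
\item[(i)] If $0<x_n=\theta y_n\le r$ with $\theta\le1/2$, then
\[
w(x)\le\theta w(y)+C\big(|x'|^2+\theta^2|y'|^2\big).
\]
\item[(ii)] If $0<x_n=t\le r/2$, then
\[
|x|^2\le C\big(w(x)+\omega(2t)+t^2\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The ray from $y$ through $x$ leaves $\bOm$ at a point $\xi\in\p\Om$ with
$0\le\xi_n\le x_n$. Write $x=\lambda y+(1-\lambda)\xi$. The last coordinate
shows that $0\le\lambda\le\theta$, and so $|\xi'|\le2(|x'|+\theta|y'|)$. By
convexity, \eqref{w}, and \eqref{geom},
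\[
w(x)\le\theta w(y)+a\xi_n\le\theta w(y)+C|\xi'|^2.
\]

(ii) Let $\xi\in\p\Om$ be nearest to $x$, and let $\xi^*:=\xi-2t\nu_\xi\in\Om$.
Then
\[
x=(1-\lambda)\xi+\lambda\xi^*,\qquad \lambda=\frac{d(x)}{2t}\le\frac12.
\]
The function $A:=w-w_\xi$ is affine. Since $w$ and $w_\xi$ are nonnegative, we
have $A\le w$ and $A(\xi^*)\ge-\omega(2t)$. Also
$A(\xi)=w(\xi)=a\xi_n\ge c|\xi|^2$. Therefore
\[
w(x)\ge(1-\lambda)A(\xi)+\lambda A(\xi^*)
\ge\tfrac12\big(c|\xi|^2-\omega(2t)\big).
\]
The claim follows because $|x|\le|\xi|+t$.
\end{proof}

\subsection{Two consequences of the equation}

\begin{lem}[A low point on each slice]\label{barrier}
For each $\theta\in(0,c]$ there are $C_\theta>0$ and $t_\theta\in(0,r/2]$ with
the following property. If $0<t\le t_\theta$, then some $y\in\Om$ satisfies
\[
y_n=t\quad\text{and}\quad w(y)\le\theta|y'|^2+C_\theta t^{2-\alpha}.
\]
\end{lem}

\begin{proof}
Choose $K=K_\theta$ such that $\theta^{n-1}Kc_0>(a/2)^{-\alpha}$, and let
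\[
\psi:=\theta|x'|^2+Kx_n^{2-\alpha}+Kt^{1-\alpha}x_n
\quad\text{in }E:=\bOm\cap\{x_n\le t\}.
\]
If $2R\theta\le a/4$ and $2Kt^{1-\alpha}\le a/4$, then \eqref{geom} gives
\[
Kt^{1-\alpha}x_n\le\psi\le\tfrac a2x_n\quad\text{in }E.
\]
By convexity, $w/x_n$ is nondecreasing along rays from the origin. So by
\eqref{w}, its infimum over $E\cap\Om$ is $0$. Hence $w-\psi$ attains a
negative minimum over $E$, say at $y$. We have $y\notin\p\Om$, since
$w=ax_n\ge\psi$ on $E\cap\p\Om$. Moreover, $|u(y)|=ay_n-w(y)\ge ay_n/2$.

If $y_n<t$, then $D^2u(y)\ge D^2\psi(y)$, and thus
\[
(ay_n/2)^{-\alpha}\ge\det D^2u(y)\ge\theta^{n-1}Kc_0y_n^{-\alpha},
\]
contrary to the choice of $K$. So $y_n=t$ and
$w(y)<\psi(y)=\theta|y'|^2+2Kt^{2-\alpha}$.
\end{proof}

\begin{lem}[Growth in the normal direction]\label{cone}
We have $w\ge cx_n^{2-\alpha}$ in $\bOm$.
\end{lem}

\begin{proof}
Suppose that $y\in\bOm$, $t:=y_n>0$, and $w(y)\le h:=\e t^{2-\alpha}$. Here
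$\e$ is a small universal constant, so that $h\le\min\{t/2,r\}$. The disc
$\{x_n=h,\ |x'|^2\le rh\}$ lies in $\overline{B_r(re_n)}\subset\bOm$, and
$w\le ah$ on it. Hence $0\le w\le Mh$ on the cone over this disc with vertex
$y$, where $M:=\max\{1,a\}$.

This cone is an affine image of a fixed one, and its height is at least $t/2$.
So its interior contains an ellipsoid $T(\overline{B_1})$, with $T$ affine and
$|\det DT|\ge ch^{(n-1)/2}t$. The function $w(T\xi)-2Mh|\xi|^2$ is nonnegative
at $0$ and negative on $\p B_1$, so it has an interior maximum. There
$D^2(w\circ T)\le4MhI$. Since $|u|\le at$ on the cone, we obtain
\[
ch^{n-1}t^2(at)^{-\alpha}\le\det D^2(w\circ T)\le(4Mh)^n.
\]
Thus $t^{2-\alpha}\le Ch=C\e t^{2-\alpha}$, which is false for small $\e$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Proposition \ref{loc}]
There are two steps.

\smallskip\noindent
{\bf Step 1.} We show that $\omega(t)\le Ct^{2-\alpha}$ for $0<t\le r$.

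Let $\theta\le1/2$ be small, let $t\le t_\theta$, and take $y$ from
Lemma \ref{barrier}. By Lemma \ref{convex}(ii),
\[
|y'|^2\le C\theta|y'|^2+C\omega(2t)+C_\theta t^{2-\alpha}.
\]
For small $\theta$, the first term on the right is absorbed by the left side.
Lemma \ref{convex}(i), with $x=\theta te_n$, now gives
\[
w(\theta te_n)\le\theta w(y)+C\theta^2|y'|^2
\le C\theta^2|y'|^2+C_\theta t^{2-\alpha}
\le C\theta^2\omega(2t)+C_\theta t^{2-\alpha}.
\]
The boundary point was arbitrary, so the same bound holds for
$\omega(\theta t)$. In terms of $N(t):=\omega(t)/t^{2-\alpha}$, it reads
\[
N(\theta t)\le C\theta^\alpha N(2t)+C_\theta\quad\text{for }0<t\le t_\theta,
\]
with $C$ independent of $\theta$. Fix a universal $\theta$ such that
$C\theta^\alpha\le1/2$. Then
\[
N(\theta s/2)\le\tfrac12N(s)+C\quad\text{for }0<s\le2t_\theta.
\]
Since $\omega(t)\le Ct$, the function $N$ is universally bounded on
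$[\theta t_\theta,r]$. By induction, it is universally bounded on $(0,r]$.

\smallskip\noindent
{\bf Step 2.} Conclusion.

Let $0<x_n\le r/2$. Lemma \ref{convex}(i), with $y=2x_ne_n$, and Step 1 give
\[
w(x)\le\omega(2x_n)+C|x'|^2\le C\phi(x).
\]
Lemma \ref{convex}(ii), Step 1, and Lemma \ref{cone} give
\[
\phi(x)\le C\big(w(x)+x_n^{2-\alpha}\big)\le Cw(x).
\]
If $x_n>r/2$, then $\phi(x)$ and $w(x)$ both lie between universal constants,
by Lemma \ref{cone} and \eqref{w}. If $x_n=0$, then $x=0$ and both vanish.
\end{proof}

\section{Pointwise estimate for the Hessian}\label{Sect3}

For the equation \eqref{MA}, Pogorelov's estimate holds with a dimensional
constant, because the singular terms have a favorable sign. Subscripts on
functions denote derivatives in the next lemma.

\begin{lem}[Pogorelov's estimate]\label{pog}
Let $\eta=\ell-u$ with $\ell$ affine, and suppose that
$S:=\{x\in\Om:\eta(x)>0\}\Subset\Om$. If $e$ is a unit vector, $m>0$, and
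$|\eta_e|\le m$ in $S$, then
\[
\eta\,u_{ee}\le4nm^2\quad\text{in }S.
\]
\end{lem}

\begin{proof}
The function
\[
G:=\log\eta+\log u_{ee}+\frac{\eta_e^2}{2m^2}
\]
attains its maximum at some $\bar x\in S$. Complete $e$ to a basis of
determinant one that is orthogonal for the quadratic form $D^2u(\bar x)$. In
the corresponding coordinates the equation is unchanged, $\p_e=\p_1$, and
$D^2u(\bar x)$ is diagonal. We compute at $\bar x$.

Let $F:=-\alpha\log(-u)$. Differentiating $\log\det D^2u=F$ gives
\[
\sum_i\frac{u_{1ii}}{u_{ii}}=F_1,\qquad
\sum_i\frac{u_{11ii}}{u_{ii}}=F_{11}+\sum_{i,j}\frac{u_{1ij}^2}{u_{ii}u_{jj}},
\qquad
F_{11}=\frac{\alpha u_{11}}{|u|}+\frac{\alpha u_1^2}{u^2}\ge F_1^2.
\]
Therefore
\[
0\ge\sum_i\frac{G_{ii}}{u_{ii}}
\ge-\frac n\eta-\sum_i\frac{\eta_i^2}{\eta^2u_{ii}}
+\sum_{i,j}\frac{u_{1ij}^2}{u_{11}u_{ii}u_{jj}}
-\sum_i\frac{u_{11i}^2}{u_{11}^2u_{ii}}
+\frac{F_1^2}{u_{11}}+\frac{u_{11}-\eta_1F_1}{m^2}.
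\]
For $i>1$, the condition $G_i=0$ reads $\eta_i/\eta=-u_{11i}/u_{11}$. Keeping
only the terms with $i=1$ or $j=1$ in the double sum, we see that the three
sums on the right add up to at least $-\eta_1^2/(\eta^2u_{11})$. Moreover,
\[
\frac{F_1^2}{u_{11}}-\frac{\eta_1F_1}{m^2}
\ge\frac{F_1^2}{u_{11}}-\frac{|F_1|}{m}\ge-\frac{u_{11}}{4m^2}.
\]
Hence $Z:=\eta u_{11}/m^2$ satisfies $\frac34Z\le n+1/Z$ at $\bar x$, and so
$Z(\bar x)\le2n$. Since $G\le G(\bar x)$, we conclude that
$Z\le2n\exp(1/2)\le4n$ in $S$.
\end{proof}

\begin{proof}[Proof of \eqref{hess}]
Let $x_0\in\Om$ and $t:=d(x_0)$. Let $t_1\le1$ be a small universal constant.

\smallskip\noindent
{\bf Case 1:} $t\le t_1$. Use coordinates at the boundary point nearest to
$x_0$, so that $x_0=te_n$. Put $h:=t^{2-\alpha}$. By Proposition \ref{loc},
$w(x_0)\le C_0h$ with $C_0$ universal. Define
\[
s:=(C_0+2)t^{1-\alpha},\qquad \eta:=sx_n-h-w,\qquad S:=\{x\in\Om:\eta(x)>0\}.
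\]
Then $\eta+u$ is affine and $\eta(x_0)\ge h$. We take $t_1$ so small that
$s\le a/2$.

Let $x\in S$. By Proposition \ref{loc}, $h+c\phi(x)\le sx_n$. In particular
$h\le sx_n$ and $cx_n^{1-\alpha}\le s$, and so
\begin{equation}\label{shape}
ct\le x_n\le Ct,\qquad |x'|^2\le Ch.
\end{equation}
Also $|u(x)|=ax_n-w(x)\ge(a-s)x_n\ge ct$. Lemma \ref{lip} then gives
$d(x)\ge c_1t$ with $c_1$ universal. Thus $S\Subset\Om$.

On the ball $B_{c_1t}(x)\subset\Om$ we have $0\le w\le C\phi\le Ch$, by
\eqref{shape} and $t^2\le h$. Convexity gives $|Dw(x)|\le Ch/t$. Hence
$|D\eta|\le Ct^{1-\alpha}$ in $S$. By Lemma \ref{pog}, for every unit
vector $e$,
\[
0\le u_{ee}(x_0)\le\frac{Ct^{2-2\alpha}}{h}=Ct^{-\alpha}.
\]

\smallskip\noindent
{\bf Case 2:} $t>t_1$. By convexity and Lemma \ref{lip},
$|Du|\le|u|/d\le C$ in $\Om$, and $|u(x_0)|\ge c$. Lemma \ref{pog} with
$\ell\equiv u(x_0)/2$ gives $\|D^2u(x_0)\|\le C\le Ct^{-\alpha}$.
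\end{proof}

\section{Global $C^{1,1-\alpha}$ and $W^{2,p}$ estimates}\label{Sect4}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Fix $x_*\in\Om$ with $d(x_*)\ge r$. For $x\in\Om$ and $\sigma\in[0,1]$, let
$x^\sigma:=(1-\sigma)x+\sigma x_*$. Since $\Om$ is convex,
\begin{equation}\label{push}
d(x^\sigma)\ge\sigma r.
\end{equation}

(i) Let $x\ne y$ in $\Om$ and $\delta:=|x-y|/(2R)\le1$. By \eqref{hess} and
\eqref{push},
\[
|Du(x)-Du(x^\delta)|+|Du(y)-Du(y^\delta)|
\le C\int_0^\delta\sigma^{-\alpha}\,d\sigma\le C\delta^{1-\alpha}.
\]
The segment from $x^\delta$ to $y^\delta$ has length at most $2R\delta$, and
$d\ge\delta r$ on it. So $|Du(x^\delta)-Du(y^\delta)|\le C\delta^{1-\alpha}$ as
well. Thus $|Du(x)-Du(y)|\le C|x-y|^{1-\alpha}$, and
$u\in C^{1,1-\alpha}(\bOm)$.

\smallskip
(ii) By \eqref{push},
\[
|\Om\cap\{d<\sigma r\}|\le\big(1-(1-\sigma)^n\big)|\Om|\le n\sigma|\Om|
\quad\text{for }0<\sigma\le1.
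\]
Hence $d^{-q}\in L^1(\Om)$ for every $q<1$. For $0<p<1/\alpha$, the estimate
\eqref{hess} gives
\[
\int_\Om\|D^2u\|^p\,dx\le C^p\int_\Om d^{-\alpha p}\,dx
\le C(n,\alpha,p,r,R).
\]
Since $u$ and $Du$ are bounded, the proof is complete.
\end{proof}

\begin{rem}[Sharpness]\label{sharp}
By Proposition \ref{loc}, $w(te_n)$ is comparable to $t^{2-\alpha}$. So
$u\notin C^{1,\beta}(\bOm)$ for $\beta>1-\alpha$.

The range of $p$ was shown in \cite{LS} to be optimal on a ball. To see this
on every domain, return to Case 1 of Section \ref{Sect3}, and let
$e\perp e_n$ be a unit vector. If $t_1$ is small and $x\in S$, then
\eqref{shape} shows that the points $x\pm\sqrt h\,e$ lie in $B_r(re_n)$, and
$0\le w\le Ch$ at these points. By convexity, $|\p_e\eta|\le C\sqrt h$ in $S$.
Lemma \ref{pog} gives $u_{ee}(x_0)\le C$. Hadamard's inequality then yields
$u_{nn}(x_0)\ge c|u(x_0)|^{-\alpha}\ge ct^{-\alpha}$. Thus
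$\|D^2u\|\ge cd^{-\alpha}$ near $\p\Om$, and $u\notin W^{2,1/\alpha}(\Om)$.
\end{rem}

\end{document}
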